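# A short proof of the quasi-Bayes properties of Newton's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortini and Petrone showed that Newton's recursive estimate of a mixing distribution, read as a predictive rule, defines an asymptotically exchangeable mixture model in which the posterior law of the mixing distribution is asymptotically Gaussian. We give short proofs of both results. The first follows from the observation that the recursion is exactly Bayes' rule for a single hidden parameter. The second follows from one telescoping sum of characteristic functions, which also gives the studentized and multivariate versions. No limit theory for conditionally identically distributed sequences and no martingale central limit theorem is used. Two of the original assumptions on the weights can be dropped, and the remaining negligibility condition is necessary outside the degenerate case.

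## 1. Introduction

Recursive procedures are attractive when data arrive in a stream, but they usually return an estimate with no measure of its uncertainty. A leading example is the algorithm of Smith and Makov (1978) and Newton, Quintana and Zhang (1998) for the mixture model $\int f(x\mid\theta)\,G(d\theta)$. Given a starting distribution $G_0$ and weights $\alpha_n\in(0,1)$, it sets

$$
G_n(d\theta)=(1-\alpha_n)\,G_{n-1}(d\theta)+\alpha_n\,\frac{f(X_n\mid\theta)\,G_{n-1}(d\theta)}{\int f(X_n\mid\theta')\,G_{n-1}(d\theta')}. \tag{1}
$$

Its consistency for i.i.d. data is studied by Tokdar, Martin and Ghosh (2009), among others.

Fortini and Petrone (2020), henceforth FP, took $G_n$ to be the predictive distribution of the next latent parameter, and answered two questions.

1. *Which model does the rule imply?* The sequence $G_n$ has a random limit $G$, and the observations are asymptotically i.i.d. from the mixture directed by $G$ (FP, Theorems 3.1 and 3.2).
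2. *How uncertain is $G$ after $n$ observations?* The conditional law of $G(A)$ is asymptotically Gaussian around $G_n(A)$ (FP, Theorem 4.1, with the variants in Theorems 4.2–4.4).

Their first answer rests on two lemmas of Aldous (1985) and on a total variation theorem of Berti, Pratelli and Rigo (2013). The second combines the almost sure conditional central limit theorem of Crimaldi (2009) with a strong law for tail sums of squared increments (Crimaldi, Dai Pra and Minelli, 2016). The strong law requires a fourth-power summability condition on the weights.

Later work has widened the scope of these results; see Fortini and Petrone (2025) for a review. Favaro and Fortini (2024) treat deconvolution and keep the fourth-power condition. Fortini et al. (2026) allow non-martingale rules and again build on Crimaldi's theorem. Battiston and Cappello (2026) treat almost conditionally identically distributed sequences through extensions of martingale central limit theorems.

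We show that for rule (1) these tools can be avoided. First, $G_n$ is the exact posterior distribution of one random variable $T$ in an explicit model. The limit $G$ is then the law of $T$ given all the data, and the convergence statements reduce to Lévy's upward theorem. Second, we work with the conditional variances of the updates instead of their squares, and freeze these variances at the conditioning time. The Gaussian approximation then follows from Taylor's formula, without a strong law, truncation or stopping times.

Both steps have antecedents. Attaching a distinguished point to a measure-valued martingale is the device of Kahane and Peyrière (1976). FP also use a variable with conditional law $G$ in the proof of their Proposition 3.1, once $G$ has been obtained. Here the variable comes first, with an explicit likelihood that we have not seen recorded. The martingale argument for densities is close in spirit to Berti, Pratelli and Rigo (2013). Telescoping against a Gaussian law whose variance is known at the initial time is classical (Dvoretzky, 1972; Eagleson, 1975), as are central limit theorems for martingale tails (Heyde, 1977).

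Section 2 fixes the notation. Section 3 introduces the hidden parameter and states the quasi-Bayes theorem, and Section 4 states the Gaussian approximation. Section 5 is a brief discussion. Complete proofs are in the Appendix.

## 2. Preliminaries: the predictive model and conditional limits

Let $\mathbb X$ and $\Theta$ be Borel subsets of Polish spaces. The kernel $f(x\mid\theta)$ is jointly measurable and is a probability density in $x$ with respect to a $\sigma$-finite measure $\mu$. For a probability measure $H$ on $\Theta$, put

$$
f_H(x)=\int f(x\mid\theta)H(d\theta),\qquad F_H(dx)=f_H(x)\mu(dx),\qquad P_H(d\theta\mid x)=\frac{f(x\mid\theta)H(d\theta)}{f_H(x)}.
$$

On the $F_H$-null set where $f_H(x)\in\{0,\infty\}$, we take $P_H(\cdot\mid x)=H$, also in (1). Bayes' formula is the identity

$$
H(d\theta)\,f(x\mid\theta)\,\mu(dx)=F_H(dx)\,P_H(d\theta\mid x). \tag{2}
$$

Write $\mathcal F_n=\sigma(X_1,\dots,X_n)$, with $\mathcal F_0$ trivial and $\mathcal F_\infty=\bigvee_n\mathcal F_n$. Conditional laws $\mathcal L(\cdot\mid\cdot)$ are regular versions, $\Rightarrow$ denotes weak convergence, and $\|\cdot\|_1$ is the $L^1$ norm of densities.

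In *Newton's model*, $\theta_{n+1}$ has law $G_n$ given $\mathcal F_n$, and $X_{n+1}$ has density $f(\cdot\mid\theta_{n+1})$ given $\mathcal F_n$ and $\theta_{n+1}$. Hence

$$
\mathcal L(X_{n+1}\mid\mathcal F_n)=F_{G_n},\qquad n\ge0, \tag{3}
$$

which determines the law of $(X_n)$.

A sequence $(X_n)$ is *conditionally identically distributed* (c.i.d.) if, for each $n\geq 0$, the law $\mathcal L(X_{n+k}\mid\mathcal F_n)$ is the same for all $k\ge1$ (Berti, Pratelli and Rigo, 2004). It is *asymptotically exchangeable with directing measure $F$* if $(X_{n+1},X_{n+2},\dots)$ converges in distribution to a sequence that is conditionally i.i.d. with law $F$, given $F$.

Besides the Ionescu-Tulcea construction and the existence of regular conditional laws, we use three textbook facts (see Kallenberg, 2002).

- *Lévy's upward theorem.* If $U$ is integrable and $(\mathcal H_n)$ is a filtration, then $E(U\mid\mathcal H_n)\to E(U\mid\bigvee_n\mathcal H_n)$ a.s.
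- *Scheffé's lemma.* Probability densities that converge almost everywhere to a probability density converge in $L^1$.
- *The continuity theorem.* Laws on $\mathbb R^d$ converge weakly to a given law if and only if their characteristic functions converge pointwise to its characteristic function. The convergence is then locally uniform.

We also use the following form of the first fact, often called Hunt's lemma (Blackwell and Dubins, 1962). Its short proof is recalled in the Appendix.

**Lemma 2.1.** *If the random variables $U_n$ are uniformly bounded and $U_n\to U$ a.s., then $E(U_n\mid\mathcal F_n)\to E(U\mid\mathcal F_\infty)$ a.s.*

## 3. A one-parameter interpretation of Newton's algorithm

Draw a parameter $T$ from $G_0$ once and for all. At time $n$, draw $X_n$ from $f(\cdot\mid T)$ with probability $\alpha_n$, and from the current predictive distribution otherwise. That is, given $T$ and $\mathcal F_{n-1}$, the observation $X_n$ has density

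$$
(1-\alpha_n)\,f_{G_{n-1}}(x)+\alpha_n\,f(x\mid T), \tag{4}
$$

where $G_{n-1}$ is computed from $X_1,\dots,X_{n-1}$ by (1).

**Lemma 3.1.** *In this construction $(X_n)$ satisfies (3), and $\mathcal L(T\mid\mathcal F_n)=G_n$ for every $n\ge0$.*

Thus the observations have the same law as in Newton's model, and (1) is Bayes' rule for the likelihood (4). We define

$$
G=G_\infty=\mathcal L(T\mid\mathcal F_\infty).
$$

This random probability measure is a measurable function of $(X_n)$, so it is also defined in Newton's model.

### 3.1. Quasi-Bayes properties

The next theorem contains Theorems 3.1 and 3.2 of FP.

**Theorem 3.1.** *In Newton's model, with arbitrary weights $\alpha_n\in(0,1)$, the following hold.*

(i) *$G_n\Rightarrow G$ a.s. For every measurable $A$, $G_n(A)\to G(A)$ a.s., and*
$$P(\theta_{n+k}\in A\mid\mathcal F_n)=G_n(A)=E(G(A)\mid\mathcal F_n),\qquad n\ge 0,\ k\ge1.$$

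(ii) *The sequence $(X_n)$ is c.i.d.*

(iii) *$\|f_{G_n}-f_G\|_1\to0$ a.s.*

(iv) *For every $k$, $\mathcal L(X_{n+1},\dots,X_{n+k}\mid\mathcal F_n)$ converges to $F_G^{\otimes k}$ in total variation, a.s. In particular, $(X_n)$ is asymptotically exchangeable, and its directing measure has density $f_G$.*

## 4. Asymptotic posterior laws

### 4.1. The Gaussian approximation

Fix measurable sets $A_1,\dots,A_d\subseteq\Theta$, and write $H(\mathbf A)$ for the column vector $(H(A_1),\dots,H(A_d))'$. For $0\le n\le\infty$, let

$$
m_n=G_n(\mathbf A),\qquad C_n=\int P_{G_n}(\mathbf A\mid x)\,P_{G_n}(\mathbf A\mid x)'\,F_{G_n}(dx)-m_nm_n',
$$

and put $m=m_\infty$ and $C=C_\infty$. For a single set $A$, the quantities $C_n$ and $C$ are the variances $V_{A,n}$ and $V_A$ of FP.

Throughout this section we assume $\sum_n\alpha_n^2<\infty$, and we set

$$
s_n^2=\sum_{k>n}\alpha_k^2,\qquad \varepsilon_n=\sup_{k>n}\frac{\alpha_k}{s_n}.
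$$

**Theorem 4.1.** *Suppose that $\varepsilon_n\to0$, and let $r_n>0$ satisfy $r_ns_n^2\to1$. Then, almost surely, $C_n\to C$ and*

$$
\mathcal L\big(\sqrt{r_n}\,(m-m_n)\mid\mathcal F_n\big)\Rightarrow \mathrm N_d(0,C). \tag{5}
$$

*Almost surely on $\{\det C>0\}$,*

$$
\mathcal L\big(\sqrt{r_n}\,C_n^{-1/2}(m-m_n)\mid\mathcal F_n\big)\Rightarrow \mathrm N_d(0,I). \tag{6}
$$

*If $\alpha_n=(\alpha+n)^{-\beta}$ with $\alpha>0$ and $1/2<\beta\le1$, these conclusions hold with $r_n=(2\beta-1)n^{2\beta-1}$.*

In (6), $C_n^{-1/2}$ may be taken to be zero when $C_n$ is singular. For $d=1$, (6) justifies the credible interval $G_n(A)\pm z_{1-\gamma/2}\sqrt{V_{A,n}/r_n}$ on $\{V_A>0\}$.

### 4.2. On the assumptions

FP assume $\sqrt{r_n}\sup_{k\ge n}\alpha_k\to0$, which gives $\varepsilon_n\to0$. Theorem 4.1 therefore contains their Lemma 4.1 and Theorems 4.1–4.4. They also assume

$$\sum_n\alpha_n=\infty\qquad\text{and}\qquad\sum_n r_n^2\alpha_{n+1}^4<\infty,$$

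neither of which is needed here. For instance, $\alpha_n=e^{-\sqrt n}$ has $\varepsilon_n^2\sim n^{-1/2}$ and violates both. The condition we keep cannot be weakened.

**Proposition 4.1.** *Let $d=1$, $P(C>0)>0$ and $r_ns_n^2\to1$. If (5) holds almost surely, then $\varepsilon_n\to0$.*

**Remark 4.1.** FP write (5) in terms of distribution functions. In that form it holds at every point when $V_A>0$, and at every nonzero point when $V_A=0$.

The exception is unavoidable. Take $\mathbb X=\Theta=\{0,1\}$, $f(x\mid\theta)=1_{\{x=\theta\}}$, $G_0$ uniform, $A=\{1\}$, and $\alpha_n=(1+n)^{-2/3}$. The event $B=\{X_n=1\text{ for all }n\}$ has probability
$$\prod_{n\ge0}\Big\{1-\tfrac12\prod_{k\le n}(1-\alpha_k)\Big\}>0.$$
On $B$ we have $G_n(A)<1=G(A)$ and $V_A=0$. Yet $P(G(A)-G_n(A)\le0\mid\mathcal F_n)\le P(B^c\mid\mathcal F_n)\to0$ a.s. on $B$, whereas the limit distribution function equals one at zero.

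## 5. Discussion

The representation (4) gives the weights a direct meaning: $\alpha_n$ is the probability that the $n$th observation is drawn from the kernel at $T$. The random mixing distribution $G$ is what remains unknown about $T$ after the whole sequence has been seen.

The Gaussian approximation is short because the updates are bounded variables multiplied by deterministic weights, and their conditional covariances converge. The general theorems cited in the Introduction cover many rules without this structure. We have not revisited the complementary results of FP on the asymptotic exchangeability of $(\theta_n)$ and the absolute continuity of $G$.

## Appendix: technical details and proofs

**Proof of Lemma 2.1.** Let $R_N=\sup_{n\ge N}|U_n-U|$. By Lévy's upward theorem,
$$\limsup_nE(|U_n-U|\mid\mathcal F_n)\le E(R_N\mid\mathcal F_\infty),$$
and the right side decreases to zero a.s. as $N\to\infty$. It remains to apply Lévy's theorem to $U$. $\square$

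**Proof of Lemma 3.1.** We use induction, starting from $T\sim G_0$. Suppose that $\mathcal L(T\mid\mathcal F_{n-1})=G_{n-1}$. By (4) and (2), the law of $(T,X_n)$ given $\mathcal F_{n-1}$ is

$$
\begin{aligned}
&G_{n-1}(d\theta)\,\big\{(1-\alpha_n)f_{G_{n-1}}(x)+\alpha_nf(x\mid\theta)\big\}\,\mu(dx)\\
&\qquad=F_{G_{n-1}}(dx)\,\big\{(1-\alpha_n)G_{n-1}(d\theta)+\alpha_nP_{G_{n-1}}(d\theta\mid x)\big\}.
\end{aligned}
$$

Hence $\mathcal L(X_n\mid\mathcal F_{n-1})=F_{G_{n-1}}$, and $\mathcal L(T\mid\mathcal F_n)$ is the last expression in braces evaluated at $x=X_n$. This is $G_n$. $\square$

Apart from the identity involving $\theta_{n+k}$, all remaining assertions depend only on the law of $(X_n)$. We may therefore prove them in the construction of Section 3. We add to it one more variable $Y$, with density $f(\cdot\mid T)$ given $T$ and $\mathcal F_\infty$. Given $\mathcal F_n$, the pair $(T,Y)$ has law $G_n(d\theta)f(y\mid\theta)\mu(dy)$. So (2) yields, for $0\le n\le\infty$,

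$$
\mathcal L(T\mid\mathcal F_n)=G_n,\qquad \mathcal L(Y\mid\mathcal F_n)=F_{G_n},\qquad \mathcal L(T\mid\mathcal F_n,Y)=P_{G_n}(\cdot\mid Y). \tag{A1}
$$

**Proof of Theorem 3.1.**

(i) For every $G_0$-integrable $h$, (A1) and Lévy's theorem give

$$
\int h\,dG_n=E(h(T)\mid\mathcal F_n)\longrightarrow E(h(T)\mid\mathcal F_\infty)=\int h\,dG\quad\text{a.s.} \tag{A2}
$$

A countable convergence-determining class of bounded continuous $h$ gives $G_n\Rightarrow G$ a.s. Taking $h=1_A$ gives $G_n(A)\to G(A)$ and $G_n(A)=E(G(A)\mid\mathcal F_n)$. Consequently, in Newton's model,
$$P(\theta_{n+k}\in A\mid\mathcal F_n)=E(G_{n+k-1}(A)\mid\mathcal F_n)=G_n(A).$$

(ii) By (3) and (A1), $X_{n+k}$ and $Y$ have the same law given $\mathcal F_{n+k-1}$. They therefore have the same law given $\mathcal F_n$, and that of $Y$ does not depend on $k$.

(iii) For $\mu$-almost every $x$ we have $f_{G_0}(x)<\infty$. For such $x$, (A2) with $h=f(x\mid\cdot)$ gives $f_{G_n}(x)\to f_G(x)$ a.s. By Fubini's theorem, almost surely $f_{G_n}\to f_G$ $\mu$-almost everywhere. Since $f_G$ is a probability density, Scheffé's lemma applies.

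(iv) Given $\mathcal F_n$, the vector $(X_{n+1},\dots,X_{n+k})$ has density $p_1\cdots p_k$, where $p_j=f_{G_{n+j-1}}(x_{n+j})$. Put $q_j=f_{G_n}(x_{n+j})$. Then

$$
p_1\cdots p_k-q_1\cdots q_k=\sum_{j=1}^kp_1\cdots p_{j-1}\,(p_j-q_j)\,q_{j+1}\cdots q_k.
$$

Take absolute values and integrate, starting from the last variable. The $j$th term contributes $E(\|f_{G_{n+j-1}}-f_{G_n}\|_1\mid\mathcal F_n)$, so

$$
\|p_1\cdots p_k-f_{G_n}^{\otimes k}\|_1\le k\,E\Big(\sup_{l\ge n}\|f_{G_l}-f_{G_n}\|_1\,\Big|\,\mathcal F_n\Big).
$$

This tends to zero a.s. by (iii) and Lemma 2.1. The same identity gives $\|f_{G_n}^{\otimes k}-f_G^{\otimes k}\|_1\le k\|f_{G_n}-f_G\|_1\to0$, which proves the first claim.

Taking expectations, the law of $(X_{n+1},\dots,X_{n+k})$ converges to $E(F_G^{\otimes k})$ for every $k$. This gives the required convergence in distribution on $\mathbb X^\infty$. $\square$

**Proof of Theorem 4.1.** For a matrix, let $\|\cdot\|$ denote the largest absolute value of its entries.

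*Step 1: the covariances converge.* Let $M_n=P_{G_n}(\mathbf A\mid Y)$ for $n\le\infty$. By (A1), $M_n$ is the vector of the probabilities $P(T\in A_j\mid\mathcal F_n,Y)$, so $M_n\to M_\infty$ a.s. by Lévy's theorem. Again by (A1),
$$C_n=E(M_nM_n'\mid\mathcal F_n)-m_nm_n',\qquad n\le\infty.$$
Lemma 2.1 and Theorem 3.1(i) give $C_n\to C$ a.s. A second use of Lemma 2.1 gives

$$
D_n:=E\Big(\sup_{k\ge n}\|C_k-C_n\|\,\Big|\,\mathcal F_n\Big)\longrightarrow0\quad\text{a.s.} \tag{A3}
$$

*Step 2: a telescoping sum.* By (1), $m_k-m_{k-1}=\alpha_k\xi_k$, where $\xi_k=P_{G_{k-1}}(\mathbf A\mid X_k)-m_{k-1}$ takes values in $[-1,1]^d$. By (2) and (3),

$$
E(\xi_k\mid\mathcal F_{k-1})=0,\qquad E(\xi_k\xi_k'\mid\mathcal F_{k-1})=C_{k-1}.
$$

Fix $n$ and $t\in\mathbb R^d$, and put

$$
\tau=\sum_j|t_j|,\qquad v=t'C_nt\in[0,\tau^2],\qquad a_k=\alpha_k/s_n .
$$

Note that $\sum_{k>n}a_k^2=1$ and that $a_k\le\varepsilon_n$ for $k>n$. For $k\ge n$ define

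$$
Z_k=\exp\Big\{\mathrm i\,\frac{t'(m_k-m_n)}{s_n}-\frac{v\,s_k^2}{2s_n^2}\Big\}.
$$

Then $|Z_k|\le1$, $Z_n=e^{-v/2}$, and $Z_k\to e^{\mathrm it'(m-m_n)/s_n}$ a.s. as $k\to\infty$. For $k>n$, since $s_{k-1}^2-s_k^2=\alpha_k^2$,

$$
Z_k-Z_{k-1}=W_k\big(e^{\mathrm ia_kt'\xi_k}-e^{-a_k^2v/2}\big),\qquad W_k=\exp\Big\{\mathrm i\,\frac{t'(m_{k-1}-m_n)}{s_n}-\frac{v\,s_k^2}{2s_n^2}\Big\}.
$$

Both $v$ and $W_k$ are $\mathcal F_{k-1}$-measurable, and $|W_k|\le1$. We use the Taylor bounds
$$|e^{\mathrm iu}-1-\mathrm iu+u^2/2|\le|u|^3/6\quad(u\in\mathbb R),\qquad |e^{-w}-1+w|\le w^2/2\quad(w\ge0),$$
with $u=a_kt'\xi_k$ and $w=a_k^2v/2$. Given $\mathcal F_{k-1}$, the linear term in $u$ has mean zero, and $u^2/2-w$ has mean $a_k^2\,t'(C_{k-1}-C_n)t/2$. Hence

$$
\big|E(Z_k-Z_{k-1}\mid\mathcal F_{k-1})\big|\le a_k^2\Big(\frac{\tau^2}{2}\|C_{k-1}-C_n\|+\frac{\tau^3}{6}\varepsilon_n+\frac{\tau^4}{8}\varepsilon_n^2\Big).
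$$

Let $\varphi_n$ be the characteristic function of $\mathcal L((m-m_n)/s_n\mid\mathcal F_n)$. Condition on $\mathcal F_n$, sum over $k>n$, and use bounded convergence to obtain

$$
\big|\varphi_n(t)-e^{-t'C_nt/2}\big|\le\frac{\tau^2}{2}D_n+\frac{\tau^3}{6}\varepsilon_n+\frac{\tau^4}{8}\varepsilon_n^2\quad\text{a.s.} \tag{A4}
$$

Both sides are continuous in $t$. So, outside a single null set, (A4) holds for all $n$ and all $t$.

*Step 3: conclusion.* Fix a sample path on which $C_n\to C$, (A3) and (A4) hold. Since $\varepsilon_n\to0$, we have
$$\varphi_n(t_n)-e^{-t_n'C_nt_n/2}\to0$$
for every bounded sequence $(t_n)$.

Taking $t_n=\sqrt{r_n}\,s_n\,t$ gives $\varphi_n(t_n)\to e^{-t'Ct/2}$. If $\det C>0$, taking $t_n=\sqrt{r_n}\,s_n\,C_n^{-1/2}t$ gives $\varphi_n(t_n)\to e^{-t't/2}$. As $C_n$ is $\mathcal F_n$-measurable, these two choices give the characteristic functions at $t$ of the laws in (5) and (6). The continuity theorem proves both statements.

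Finally, for $\alpha_n=(\alpha+n)^{-\beta}$, comparison with an integral gives $s_n^2\sim n^{1-2\beta}/(2\beta-1)$. Hence $\varepsilon_n=\alpha_{n+1}/s_n=O(n^{-1/2})$. $\square$

**Proof of Proposition 4.1.** We keep the notation of the previous proof, whose Step 1 makes no assumption on the weights. Put $c_n=\alpha_{n+1}/s_n$ and $b_n=s_{n+1}/s_n$, so that $b_n^2+c_n^2=1$. Separating the first update gives

$$
\varphi_n(t)=E\big(e^{\mathrm itc_n\xi_{n+1}}\,\varphi_{n+1}(b_nt)\mid\mathcal F_n\big).
$$

By (5), almost surely $\varphi_n(t)\to e^{-t^2C/2}$ locally uniformly. Hence $\varphi_{n+1}(b_nt)-e^{-b_n^2t^2C_n/2}\to0$ a.s. By Lemma 2.1, we may replace $\varphi_{n+1}(b_nt)$ in the display by this $\mathcal F_n$-measurable exponential, with an error tending to zero a.s. Dividing by the exponential, we obtain

$$
E(e^{\mathrm itc_n\xi_{n+1}}\mid\mathcal F_n)-e^{-c_n^2t^2C/2}\to0\quad\text{a.s.}
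$$

Both terms are 1-Lipschitz in $t$, so the null set can be chosen independently of $t$.

Suppose that $c_n\to c>0$ along a subsequence. On $\{C>0\}$, the conditional laws of $c_n\xi_{n+1}$ would then converge along it to $\mathrm N(0,c^2C)$. This is impossible, because they are supported by $[-1,1]$. Thus $c_n\to0$, and $\varepsilon_n\le\sup_{k\ge n}c_k\to0$. $\square$
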